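# Breathing modes of a finite unitary Fermi gas in strongly deformed traps from the many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying spectrum and the monopole response of $N$ spin-balanced fermions with zero-range interactions in a harmonic trap of large aspect ratio $\eta$. No density functional or low-dimensional model is assumed, and $N$ is any fixed even number. In an elongated trap we prove that the levels are those of impenetrable dimers, with relative error $O(\eta^{-1/2}\ln\eta)$. In a pancake trap they are those of free bosonic dimers, shifted by a contact interaction of universal strength $2\pi/\ln\eta$. In both geometries the whole monopole strength collects at twice the weak trap frequency, with explicit rates. The hydrodynamic frequencies are therefore not the large-deformation limits of a finite gas. The results hold at unitarity and at every other nonzero scattering length.

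## I. INTRODUCTION

Breathing modes are among the most accurate probes of strongly interacting Fermi gases [1]. At unitarity in a spherical trap, symmetry fixes their frequency at twice the trap frequency for every particle number [2]. Deformation breaks this symmetry. For large clouds, hydrodynamics gives $\sqrt{12/5}\,\omega_z$ for the slow mode of a cigar and $\sqrt3\,\omega_r$ for that of a pancake [3].

Fei, Pei, Wang and Kortelainen [4] asked how the modes of a *finite* gas evolve towards these two shapes. They used the superfluid local density approximation (SLDA) and the quasiparticle random phase approximation (QRPA). Their frequencies lay well above the hydrodynamic ones and depended on the functional, which they proposed to readjust at extreme deformation.

There is a well-established expectation for this limit. Confinement binds pairs of atoms [5]. A dilute gas of such dimers should behave as a Tonks–Girardeau gas in one dimension and as a weakly repulsive Bose gas in two. This picture has been developed with effective models and local density approximations [6,7]. Direct three-dimensional calculations in a tight waveguide cover two, three and four atoms [8–10]. For general $N$, the picture assumes that no larger cluster binds and that no cluster has a resonance at threshold.

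Rigorous results do not yet reach this problem. Dimensional reduction of the spectrum is known for bosons with repulsive potentials [11]. For zero-range fermions, Goto [12] recently proved stability in free space for all particle numbers. For positive scattering length, that work also shows that the balanced ground-state energy equals the energy of independent dimers. It does not treat harmonic confinement or excitations.

In this work we derive the collective spectrum in both geometries from the three-dimensional Hamiltonian, for every even $N$ and with error estimates. To our knowledge, no such derivation has been given before. The main new ingredient is a set of inequalities by which the energy above threshold controls the motion and the overlap of the dimers. They follow from an exact sum of squares. Squares of the same algebraic form were used by Christiansen [13] to bound two-body density matrices.

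## II. THEORETICAL FRAMEWORK

### A. Zero-range Hamiltonian

We set $\hbar$, the atomic mass and the tight trap frequency to one. The weak frequency is $\varepsilon=1/\eta$. Write $x=(u,v)$, with weakly confined coordinates $u\in\mathbb R^d$ and tightly confined coordinates $v\in\mathbb R^{3-d}$. The trap is $\frac12(|v|^2+\varepsilon^2|u|^2)$, so $d=1$ is the cigar and $d=2$ the pancake.

There are $n=N/2$ atoms of each spin. The inverse scattering length $1/a_s$ is any fixed real number, zero at unitarity. Constants may depend on $N$ and $a_s$, but not on $\eta$ or on the state.

At $\varepsilon=0$ a dimer at rest has energy $e=3-d-E_b$. The binding energy $E_b>0$ is the unique root of

$$
\int_0^\infty\!\big[k(t)-(4\pi t)^{-3/2}\big]dt=-\frac1{4\pi a_s},\qquad
k(t)=\frac{e^{[(3-d)/2-E_b]t}}{(4\pi t)^{d/2}(4\pi\sinh t)^{(3-d)/2}} . \tag{1}
$$

At unitarity $E_b\simeq0.606$ for $d=1$ and $E_b\simeq0.244$ for $d=2$ [5]. Define the one-body operators

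$$
h=-\tfrac12\nabla^2+\tfrac12|v|^2-\tfrac e2\ \ge\ \tfrac{E_b}2,\qquad w=e^{-|v|^2},\qquad
\phi=\int_0^\infty e^{-th}we^{-th}\,dt . \tag{2}
$$

Then $h\phi+\phi h=w$. Since $w$ is the transverse ground state of the center of mass of a pair,

$$
(e^{-th}we^{-th})(x,x)=w(x)k(t). \tag{3}
$$

The kernel $\phi(x,x')$ is the dimer wave function. It diverges as $1/|x-x'|$ at contact and decays exponentially in $|u-u'|$.

As an operator, $\phi$ is bounded, positive and injective, and it commutes with translations of $u$. The vector $\phi\delta_x=\phi(\cdot,x)$ is bounded and continuous in $x$ as an element of $L^2$, and $\int dv\,\|\phi\delta_x\|^2<\infty$.

Let $H_0=\sum_ih_i$. Let $c_\sigma(f)$ annihilate the real orbital $f$, so that $\|c_\sigma(f)\|=\|f\|$. For a cutoff $\tau>0$ put

$$
S=e^{-\tau h},\qquad P_\tau(x)=c_\downarrow(S\delta_x)c_\uparrow(S\delta_x),\qquad
g_\tau^{-1}=\int_{2\tau}^\infty k(t)\,dt .
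$$

By Eq. (1), $g_\tau^{-1}$ is the usual counterterm for scattering length $a_s$. Let the contact amplitude $\xi(x)$ be a smooth, rapidly decreasing function with values in the $(N-2)$-particle space, and set

$$
K_\tau[\Phi,\xi]=\langle\Phi,H_0\Phi\rangle-2\,\mathrm{Re}\!\int\! dx\,\langle\xi(x),P_\tau(x)\Phi\rangle+g_\tau^{-1}\|\xi\|^2 . \tag{4}
$$

For $\Phi=\Psi_r+H_0^{-1}P_\tau^\dagger\xi$, with $\Psi_r$ of finite free energy $\langle\Psi_r,H_0\Psi_r\rangle$, this equals

$$
\langle\Psi_r,H_0\Psi_r\rangle+\langle\xi,(g_\tau^{-1}-P_\tau H_0^{-1}P_\tau^\dagger)\xi\rangle .
$$

As $\tau\to0$, $\Phi$ tends to $\Psi=\Psi_r+H_0^{-1}P_0^\dagger\xi$. The value $K_\tau$ tends to the standard Skornyakov–Ter-Martirosyan form $K[\Psi]$ [12,14], here measured from $ne$. We take its closure, that is, the Friedrichs extension. The trapped Hamiltonian is

$$
H=ne+K+\tfrac12\varepsilon^2Q,\qquad Q=\sum_{i=1}^N|u_i|^2 . \tag{5}
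$$

We use two standard properties of this model. First, $H$ acts as the noninteracting Hamiltonian away from contacts, on functions obeying the Bethe–Peierls condition. Second, the IMS localization formula holds for a smooth, real, bounded multiplier $\theta$ with bounded derivatives that respects the exchange symmetry:

$$
K[\theta\Psi]=\mathrm{Re}\,K[\theta^2\Psi,\Psi]+\tfrac12\big\||\nabla\theta|\Psi\big\|^2 . \tag{6}
$$

It holds because the contact counterterm in the position-space form of $K$ is local [15].

### B. The energy as a sum of squares

Let $\mathcal A$ consist of the functions

$$
A(\lambda)=\int_0^\infty\mu'(s)e^{-s/2\lambda}ds=\frac1{2\lambda}\int_0^\infty\mu(s)e^{-s/2\lambda}ds,
\qquad \mu\in C_c^\infty(0,\infty)\ \text{real}.
$$

They are smooth and vanish to all orders at $\lambda=0$. The functions $A(\lambda)/\lambda$ form an algebra that separates points and has no common positive zero. By the Stone–Weierstrass theorem, they are dense among continuous functions on $[0,\|\phi\|]$ that vanish at zero. Write $A_x=A(\phi)\delta_x\in L^2$ and $\Gamma(x)=\xi(x)/w(x)$.

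**Lemma 1.** *We have $K\ge0$. For each $A\in\mathcal A$,*

$$
\begin{aligned}
\int\! dx\,w\Big\{&\|c_\uparrow(A_x)\Psi-c_\downarrow^\dagger(\phi A_x)\Gamma(x)\|^2
+\|c_\downarrow(A_x)\Psi+c_\uparrow^\dagger(\phi A_x)\Gamma(x)\|^2\\
&+\sum_\sigma\|c_\sigma(A_x)\Gamma(x)\|^2\Big\}\le C_AK[\Psi].
\end{aligned}\tag{7}
$$

*Moreover,*

$$
\langle\Psi,H_0^{1/4}\Psi\rangle\le C\big(K[\Psi]+\|\Psi\|^2\big). \tag{8}
$$

*Proof.* Put $\phi_\tau=S\phi S$, $B=(2\phi_\tau)^{-1}$ and $f=f_{x,s}=e^{-sB}S\delta_x$. Three identities hold:

$$
P_\tau(x)=\int_0^\infty\! ds\,\big[c_\downarrow(f)c_\uparrow(Bf)-c_\uparrow(f)c_\downarrow(Bf)\big],
$$

$$
\int_0^\infty\! ds\,\|f\|^2=\frac{w(x)}{g_\tau},\qquad
2\int\! dx\,w\int_0^\infty\! ds\,|\langle Bf,\psi\rangle|^2=\langle\psi,h\psi\rangle .
$$

The first is the integral of $-\partial_s[c_\downarrow(f)c_\uparrow(f)]$. In the second, the left side is $\langle S\delta_x,\phi_\tau S\delta_x\rangle$, which Eq. (3) evaluates.

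For the third, let $\psi_s=e^{-sB}\psi$. The relation $h\phi_\tau+\phi_\tau h=SwS$ gives

$$
2\int\! dx\,w\,|\langle Bf,\psi\rangle|^2=2\langle B\psi_s,SwS\,B\psi_s\rangle=-\partial_s\langle\psi_s,h\psi_s\rangle .
$$

As $h\phi_\tau$ is bounded, this can be integrated for $\psi$ in the range of $\phi_\tau$. That range is a form core for $h$. Indeed, a vector $\zeta$ orthogonal to it in the form norm has $\langle\zeta,SwS\zeta\rangle=0$, and hence vanishes.

Now expand the squares below, using the three identities and $\|c^\dagger(f)\Gamma\|^2=\|f\|^2\|\Gamma\|^2-\|c(f)\Gamma\|^2$. The result is

$$
\begin{aligned}
K_\tau[\Phi,\xi]=\int\! dx\,w\int_0^\infty\! ds\,\Big\{&2\|c_\uparrow(Bf)\Phi-\tfrac12c^\dagger_\downarrow(f)\Gamma\|^2
+2\|c_\downarrow(Bf)\Phi+\tfrac12c^\dagger_\uparrow(f)\Gamma\|^2\\
&+\tfrac12\sum_\sigma\|c_\sigma(f)\Gamma\|^2\Big\}.
\end{aligned}\tag{9}
$$

Thus $K\ge0$.

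Integrate the first two vectors in Eq. (9) against $\mu(s)$ and the remaining ones against $\mu'(s)$. The Cauchy–Schwarz inequality gives Eq. (7) at finite $\tau$. Since $\phi_\tau\to\phi$ strongly and $\phi_\tau S\delta_x\to\phi\delta_x$, we have $A(\phi_\tau)S\delta_x\to A_x$. Fatou's lemma then removes the cutoff.

To prove Eq. (8), repeat the derivation of Eq. (9) with the same $S$ and with $h+1$ in place of $h$. Positivity gives

$$
K[\Psi]+N\|\Psi\|^2\ge\|\xi\|^2\int_0^\infty k(t)(1-e^{-2t})\,dt .
$$

Positivity of $K$ at $\Psi_r=0$ gives $\langle\Psi_r,H_0\Psi_r\rangle\le K[\Psi]$. The heat kernel bound $\|e^{-tH_0}P_0^\dagger\|\le Ct^{-3/4}e^{-ct}$ gives $\|H_0^{1/8}H_0^{-1}P_0^\dagger\xi\|\le C\|\xi\|$. Together these prove Eq. (8). All the estimates extend to the closure. ∎

Equation (8) and the weak trap imply that $H$ has discrete spectrum.

### C. Stiffness of the pair amplitude

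For families of vectors depending on $u\in\mathbb R^d$, write $X\approx Y$ if $\int du\,\|X-Y\|^2\le CK[\Psi]$. Any auxiliary variables are also integrated, over a fixed bounded set. Uniformly bounded operators preserve this relation. The notation $x+u$ means translation in the weak directions, and $g_u$ is the translate of an orbital $g$.

**Lemma 2.** *There is a real orbital $g$, a Schwartz function of $u$ with values in $L^2(dv)$, such that $\langle g,\phi g\rangle=1$ and $b_u=c_\downarrow(g_u)c_\uparrow(g_u)$ satisfies*

$$
\nabla_ub_u\Psi\approx0,\qquad c_\uparrow(g_{u+y})\,b_u\Psi\approx0,\qquad
c_\uparrow(A_x)\Psi\approx c_\downarrow^\dagger(\phi A_x)\,b_u\Psi . \tag{10}
$$

*Here $A\in\mathcal A$, $x=(u,v)$, and $y$ and $v$ range over any bounded sets.*

*Proof.* We first show that $\Gamma$ is nearly constant. Take points $x,x'$ in a bounded set, with their common translation by $u$ left implicit. Evaluate $c_\downarrow(A_{x'})c_\uparrow(A_x)\Psi$ with the first term of Eq. (7), and again with the second. This gives

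$$
(\kappa-X)\Gamma(x)\approx(\kappa-Y)\Gamma(x'),
$$

where

$$
\kappa=\langle A_{x'},\phi A_x\rangle,\qquad X=c_\downarrow^\dagger(\phi A_x)c_\downarrow(A_{x'}),\qquad
Y=c_\uparrow^\dagger(\phi A_{x'})c_\uparrow(A_x).
$$

The last term of Eq. (7) gives $X\Gamma(x')\approx0$ and $Y\Gamma(x)\approx0$. Therefore

$$
(\kappa-X-Y)\,[\Gamma(x)-\Gamma(x')]\approx0 . \tag{11}
$$

We sum Eq. (11) over several functions $A$, chosen to make the operator invertible. Fix $x_0$. The spectral measure of $\phi$ in the vector $\phi\delta_{x_0}$ has infinite support. Otherwise $\phi\delta_{x_0}=\phi\psi$ for some $\psi\in L^2$. The right side would be a bounded function, whereas the left side diverges at $x_0$.

Choose $2N$ positive points of this support, and narrow continuous bumps $A^j$ around them with disjoint supports. Normalize the bumps so that

$$
\langle A^j_{x_0},\phi A^j_{x_0}\rangle=1,\qquad \|\phi A^j_{x_0}\|\,\|A^j_{x_0}\|\le2 .
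$$

Different $j$ belong to orthogonal spectral subspaces, so $\sum_j|\phi A^j_{x_0}\rangle\langle A^j_{x_0}|$ has norm at most $2$. The vector $\Gamma$ contains $N-2$ particles. Hence, at $x=x'=x_0$,

$$
\sum_j\kappa_j=2N,\qquad \Big\|\sum_j(X_j+Y_j)\Big\|\le2N-4 .
$$

The summed operator is therefore invertible. It remains uniformly invertible when the $A^j$ are approximated within $\mathcal A$ and $x,x'$ vary near $x_0$. Thus $\Gamma(x)\approx\Gamma(x')$ near $x_0$.

A finite chain of overlapping neighborhoods extends this to any bounded set. If $\bar\Gamma(u)$ is the mean of $\Gamma$ over the unit ball centered at $(u,0)$, then

$$
\Gamma(x+u)\approx\bar\Gamma(u)\approx\bar\Gamma(u+y)
$$

for bounded $x$ and $y$.

Now let $g=A(\phi)m$ with $A\in\mathcal A$ and real $m\in C_c^\infty(\mathbb R^3)$. Integrating the relations in Eq. (7) against $m$ gives

$$
c_\uparrow(g_u)\Psi\approx c_\downarrow^\dagger(\phi g_u)\bar\Gamma(u),\qquad c_\sigma(g_u)\bar\Gamma(u)\approx0 .
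$$

For two such orbitals it follows that

$$
c_\downarrow(g'_u)c_\uparrow(g_u)\Psi\approx\langle g',\phi g\rangle\,\bar\Gamma(u).
$$

Choose $g$ with $\langle g,\phi g\rangle=1$. Then $b_u\Psi\approx\bar\Gamma(u)$, which proves the last two claims in Eq. (10). The components of $\nabla_ug$ are orbitals of the same type, and $\langle\nabla_ug,\phi g\rangle=0$ by translation invariance. This proves the first claim.

Finally, at weak-direction momentum $p$ the operator $\phi$ becomes $\phi(p)=\int_0^\infty e^{-th(p)}we^{-th(p)}dt$, with $h(p)=h(0)+p^2/2$. This family is smooth in norm with bounded derivatives, and so is $A(\phi(p))$. Hence $g$ is Schwartz in $u$. ∎

### D. The many-dimer amplitude

Define the symmetric function

$$
F[\Psi](u_1,\dots,u_n)=\langle0|b_{u_1}\cdots b_{u_n}|\Psi\rangle .
$$

The Pauli principle gives $b_u^2=0$, so **$F$ vanishes whenever two arguments coincide**. The map $F$ contracts $\Psi$ with translates of the rapidly decreasing orbital $g$. The Cauchy–Schwarz and Young inequalities therefore give

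$$
\int\! du\,\|b_u\Phi\|^2\le C\|\Phi\|^2,\qquad
\int\sum_j|u_j|^2\,|F|^2\le C\langle\Psi,(Q+1)\Psi\rangle . \tag{12}
$$

Let $p_L[\Psi]$ be the integral of $|\Psi|^2$ over configurations in which two up-spin atoms have $|u_i-u_j|\le L$.

**Lemma 3.** *For every $\Psi$ in the form domain and every $L\ge2$,*

$$
\|\nabla F\|^2+\int_{|u_1-u_2|\le1}|F|^2\le CK[\Psi], \tag{13}
$$

$$
\|\Psi\|^2\le C\big(\|F\|^2+K[\Psi]\big), \tag{14}
$$

$$
p_L[\Psi]\le CL^2(\ln L)^{d-1}K[\Psi]. \tag{15}
$$

*For $n=1$ the statements about coincidences are omitted.*

*Proof.* The operators $b_u$ commute. Equation (13) thus follows from the first two relations in Eq. (10), together with Eq. (12).

For Eq. (14), fix $\delta>0$. There are $A\in\mathcal A$ with $|A|\le2$ and a compactly supported cutoff $0\le\chi(v)\le1$ such that

$$
\|(1-\chi A(\phi))h^{-1/8}\|\le\delta .
$$

To see this, note that $h(p)^{-1/8}$ is compact, continuous in $p$, and tends to zero at large $p$. Also, each $\phi(p)$ is injective. Dini's theorem then applies as $\chi$ and a continuous cutoff of $\phi$ increase to one. That cutoff can be approximated within $\mathcal A$.

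Let $\Phi_k=b_{u_1}\cdots b_{u_k}\Psi$, with norms that include integration over the $u_i$. Counting up-spin atoms gives

$$
(n-k)\|\Phi_k\|^2=\int\! dx\,\|b_{u_1}\cdots b_{u_k}c_\uparrow(\delta_x)\Psi\|^2 .
$$

By Eq. (8), replacing $\delta_x$ by $\chi A_x$ leaves a remainder of squared norm at most $C\delta^2(\|\Psi\|^2+K)$. Next, apply the third relation in Eq. (10), and move the creation operator to the left using

$$
[b_{u_i},c_\downarrow^\dagger(\phi A_x)]=-\langle g_{u_i},\phi A_x\rangle\,c_\uparrow(g_{u_i}).
$$

The term without a commutator has squared norm at most $4\int dv\,\|\phi\delta_x\|^2\,\|\Phi_{k+1}\|^2$. This constant does not depend on $\delta$.

Each commutator term contains $c_\uparrow(g_{u_i})b_u\Psi$. By Eq. (10), the region $|u_i-u|\le R$ contributes at most $C_{R,\delta}K$. The overlap $\langle g_{u_i},\phi A_x\rangle$ is square integrable in $(u_i-u,v)$ for $v$ in the support of $\chi$. The remaining region therefore contributes at most $\delta^2\|\Psi\|^2$ when $R$ is large. Altogether,

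$$
\|\Phi_k\|^2\le C\|\Phi_{k+1}\|^2+C\delta^2\|\Psi\|^2+C_\delta K[\Psi],
$$

with $C$ independent of $\delta$. Iterating from $k=0$ to $n-1$ and taking $\delta$ small proves Eq. (14).

For Eq. (15), define on the up-spin coordinates

$$
\theta^2=c_N\sum_{i<j}\big(1+|u_i-u_j|^2/L^2\big)^{-2},
$$

with $c_N$ chosen so that $\theta\le\frac12$. Then $|\nabla\theta|\le C\theta/L$. Applying Eq. (6) to $\theta$ and $\sqrt{1-\theta^2}$, and using $K\ge0$, gives

$$
K[\theta\Psi]\le K[\Psi]+CL^{-2}\|\theta\Psi\|^2 .
$$

For two configurations $X,X'$ we have $|\theta(X)-\theta(X')|\le CL^{-1}(1+|X-X'|)^3\theta(X')$. The rapid decay of $g$ then gives

$$
\|F[\theta\Psi]-\theta F[\Psi]\|\le CL^{-1}\|\theta\Psi\| .
$$

Apply Eq. (14) to $\theta\Psi$. For large $L$ the small terms can be absorbed, leaving $\|\theta\Psi\|^2\le C(\|\theta F\|^2+K)$.

For $R\ge2$, functions on $\mathbb R^d$ obey the Poincaré inequality

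$$
\int_{|y|\le R}|f|^2\le CR^2(\ln R)^{d-1}\Big(\int_{|y|\le1}|f|^2+\int|\nabla f|^2\Big).
$$

Use it in $y=u_i-u_j$ with $R=2^lL$, and sum over $l$. With Eq. (13) this gives $\|\theta F\|^2\le CL^2(\ln L)^{d-1}K$, and Eq. (15) follows. Smaller $L$ are covered by monotonicity. ∎

## III. RESULTS AND DISCUSSIONS

### A. Collective frequencies of deformed systems

The reference system consists of $n$ bosons of mass two, with scaled coordinates $U_j\in\mathbb R^d$:

$$
\mathcal H=\sum_{j=1}^n\Big(-\tfrac14\nabla_j^2+|U_j|^2\Big). \tag{16}
$$

For $d=1$ its wave functions vanish at $U_i=U_j$, which defines the Tonks–Girardeau gas [16]. For $d=2$ the bosons are free. The eigenvalues $\lambda_0<\lambda_1\le\cdots$ exceed $\lambda_0$ by integers, with $\lambda_0=n^2/2$ for $d=1$ and $\lambda_0=n$ for $d=2$.

For $d=2$, let $\nu_k$ be the eigenvalues of $V=\sum_{i<j}\delta(U_i-U_j)$ within each degenerate level, listed in increasing order. In particular, $\nu_0=n(n-1)/2\pi$.

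**Theorem.** *Fix an even $N$ and a real $1/a_s$. Let $E_0\le E_1\le\cdots$ be the eigenvalues of $H$, with eigenstates $|k\rangle$. For each fixed $k$, as $\eta\to\infty$,*

$$
\eta\,(E_k-ne)=\lambda_k+O\big(\eta^{-1/2}\ln\eta\big)\qquad\text{(cigar)}, \tag{17}
$$

$$
\eta\,(E_k-ne)=\lambda_k+\frac{2\pi\nu_k}{\ln\eta}+O\Big(\frac{\ln\ln\eta}{\ln^2\eta}\Big)\qquad\text{(pancake)}. \tag{18}
$$

*The total strength of the monopole operator $r^2=\sum_i|x_i|^2$ is*

$$
\sum_{k\ge1}|\langle k|r^2|0\rangle|^2=\eta^2\lambda_0\,[1+o(1)] . \tag{19}
$$

*All but a vanishing fraction of it lies at excitation frequencies*

$$
\frac{\Omega}{\omega_z}=2+O\big(\eta^{-1/2}\ln\eta\big)\quad\text{(cigar)},\qquad
\frac{\Omega}{\omega_r}=2+O\Big(\frac{\ln\ln\eta}{\ln^2\eta}\Big)\quad\text{(pancake)}. \tag{20}
$$

*Here $\omega_z$ or $\omega_r$ denotes the weak frequency $1/\eta$.*

The theorem lists all low-lying states. No level containing an unpaired atom or a larger cluster appears among them. The next three subsections give the proof.

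### B. Convergence of levels and wave functions

Let $L=C_0\ln\eta$ and $\ell=2L\sqrt\varepsilon$, where $C_0$ is large. For a smooth symmetric $G$ supported where all $|U_i-U_j|\ge\ell$, define $JG$ by antisymmetrizing

$$
\varepsilon^{nd/4}\,G(U_1,\dots,U_n)\prod_j\phi(x_j,x_j')\,\zeta\big(|u_j-u_j'|/L\big),\qquad
U_j=\tfrac12\sqrt\varepsilon\,(u_j+u_j').
$$

Here $\zeta$ is a smooth cutoff, equal to one below $1/2$ and to zero above $1$. Different pairings have disjoint supports, so $J$ can be normalized to be an isometry.

The state $JG$ obeys the Bethe–Peierls condition. Where two pairs are in contact at once, it grows like $1/(rr')$. A logarithmic cutoff in $(r^2+r'^2)^{1/2}$ removes this region at vanishing cost in the form norm. Thus $JG$ belongs to the domain of $H$.

Put $\mathcal L=(H-ne)/\varepsilon$. Separating the center of mass of each pair gives

$$
\|\mathcal LJG-J\mathcal HG\|\le C\varepsilon\|G\| . \tag{21}
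$$

The error comes from the weak trap acting on the internal coordinates, and from the exponentially small tails removed by $\zeta$.

Let $\mathcal C$ be the space of smooth, symmetric, compactly supported functions that vanish near all coincidences. It is a form core for $\mathcal H$. For $d=2$ this holds because coincidences have zero capacity. Equation (21) and the min–max principle give

$$
\limsup_{\eta\to\infty}\ \eta(E_k-ne)\le\lambda_k .
$$

For the converse, take normalized eigenfunctions $\Psi$ of $\mathcal L$ whose eigenvalues converge to $\lambda$ along a subsequence. Since $K\ge0$, we have $K[\Psi]\le C\varepsilon$ and $\varepsilon\langle Q\rangle\le C$. Define

$$
F_\varepsilon[\Psi](U)=\varepsilon^{-nd/4}F[\Psi](U/\sqrt\varepsilon).
$$

By Eqs. (12) and (13), both $\nabla F_\varepsilon$ and $|U|F_\varepsilon$ are bounded in $L^2$. A further subsequence therefore converges strongly in $L^2$ and weakly in $H^1$. For $d=1$ the limit still vanishes at coincidences. In both cases it lies in the form domain of $\mathcal H$.

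For fixed $G\in\mathcal C$ we have $F_\varepsilon[JG]\to c\,G$, with $c\ne0$ independent of $G$. Exchange terms vanish because $g$ decays rapidly. The direct terms are convolutions with an approximate identity, since $\langle g,\phi g\rangle=1$.

Write $cG_\infty$ for the limit of $F_\varepsilon[\Psi]$. Applying Eq. (14) to $\Psi-JG$ gives

$$
\limsup\|\Psi-JG\|\le C\|G_\infty-G\|\qquad(G\in\mathcal C). \tag{22}
$$

Because $\mathcal C$ is dense and $J$ is isometric, orthonormal eigenfunctions have orthonormal limits $G_\infty$.

Pairing the eigenvalue equation with $JG$ and using Eq. (21) gives $\langle(\mathcal H-\lambda)G,G_\infty\rangle=0$ for all $G\in\mathcal C$. Hence $G_\infty$ is an eigenfunction of $\mathcal H$. This proves $\eta(E_k-ne)\to\lambda_k$, including multiplicities.

### C. Corrections at finite deformation

Fix an eigenvalue $\lambda$ of $\mathcal H$. For $G$ in its eigenspace, define

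$$
T_G=J(\chi G),\qquad \chi=\prod_{i<j}j(U_i-U_j),
$$

where $j$ is a smooth radial function vanishing for $|U|\le\ell$. We will choose $j$ so that, for normalized $G$ and every $\Psi$,

$$
|\langle(\mathcal L-\lambda)T_G,\Psi\rangle|\le C\rho\,\|(\mathcal L+1)^{1/2}\Psi\| \tag{23}
$$

with $\rho\to0$. We then use a standard argument of Temple type.

Let $\Pi$ project onto the spectrum of $\mathcal L$ in $(\lambda-\frac12,\lambda+\frac12)$. By Sec. III B, its rank equals the multiplicity of $\lambda$. On the complement, $|\mathcal L-\lambda|\ge c(\mathcal L+1)$. Equation (23) therefore gives $\|(\mathcal L+1)^{1/2}(1-\Pi)T_G\|\le C\rho$. The vectors $\Pi T_G$ span the range of $\Pi$, and

$$
\langle\Pi T_{G'},(\mathcal L-\lambda)\Pi T_G\rangle=\tfrac14\int|\nabla\chi|^2\,\overline{G'}G+O(\rho^2+\varepsilon). \tag{24}
$$

Here we used Eq. (21) and integrated by parts.

*Cigar.* Take $j=1$ for $|U|\ge2\ell$, with $|j^{(m)}|\le C\ell^{-m}$. The function $G$ vanishes linearly at coincidences. Thus $(\mathcal H-\lambda)\chi G$ is bounded by $C/\ell$ times a Gaussian, and is supported in layers of width $\ell$. Its norm is $O(\ell^{-1/2})$.

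Its image under $J$ is supported where two up-spin atoms are within $5L$. By Eq. (15), its overlap with $\Psi$ is at most

$$
C\ell^{-1/2}L\,K[\Psi]^{1/2}\le C\ell^{1/2}\,\|\mathcal L^{1/2}\Psi\| .
$$

So Eq. (23) holds with $\rho^2=\ell$. The integral in Eq. (24) is also $O(\ell)$. This proves Eq. (17).

*Pancake.* We use the logarithmic profile familiar from the two-dimensional Bose gas [17]. Let $\Lambda=\ln(1/\ell)$. Take $j=\ln(|U|/\ell)/\Lambda$ for $2\ell\le|U|\le\frac12$, and $j=1$ for $|U|\ge1$. Interpolate so that $|\nabla^mj|\le C/(\Lambda|U|^m)$ for $m=1,2$.

The residual $(\mathcal H-\lambda)\chi G$ has four kinds of terms.

1. Terms with $\nabla^2j$ in the inner annulus have norm $O(1/\Lambda\ell)$. By Eq. (15), their overlap with $\Psi$ is at most $C\Lambda^{-1}(\ln L)^{1/2}\|\mathcal L^{1/2}\Psi\|$.
2. Terms with $\nabla^2j$ in the outer annulus have norm $O(1/\Lambda)$.
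3. Terms with $\nabla j(U_i-U_j)\cdot(\nabla_i-\nabla_j)G$ have norm $O(1/\Lambda)$. Bose symmetry makes the second factor vanish at $U_i=U_j$.
4. Products of gradients of two different factors $j$ have norm $O(1/\Lambda)$, because $\int|\nabla j|^2=2\pi/\Lambda+O(\Lambda^{-2})$.

Hence Eq. (23) holds with $\rho^2=\Lambda^{-2}\ln L$.

In Eq. (24), each pair contributes $\frac14\cdot2|\nabla j|^2$. Replacing the other factors $j$ by one costs $O(\Lambda^{-2})$. So do evaluating $\overline{G'}G$ at coincidence and dropping the cross terms. Therefore

$$
\tfrac14\int|\nabla\chi|^2\,\overline{G'}G=\frac\pi\Lambda\langle G',VG\rangle+O(\Lambda^{-2}). \tag{25}
$$

The Gram matrix of the vectors $\Pi T_G$ differs from the identity by $O(1/\Lambda)$. Since $\Lambda=\frac12\ln\eta-O(\ln\ln\eta)$, Eq. (18) follows. Equation (25) also shows that limits of eigenfunctions are eigenvectors of $V$ within their level.

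### D. Transition strengths

The monopole operator is unbounded, so we first control the tails of the ground state $\Psi_0$. For an eigenfunction, Eq. (6) gives

$$
\langle f\Psi_0,(H-E_0)f\Psi_0\rangle=\tfrac12\||\nabla f|\Psi_0\|^2 .
$$

Use bounded approximations of $f=(1+\varepsilon Q)^2$. Since $K\ge0$ and $|\nabla f|^2\le C\varepsilon f^2$, the norm $\|(\varepsilon Q)^2\Psi_0\|$ is bounded uniformly in $\eta$.

Lemma 1, applied with half the tight frequency, gives $K\ge\frac38\sum_i|v_i|^2-C$. The choice $f=1+\sum_i|v_i|^2$ then bounds $\|\sum_i|v_i|^2\Psi_0\|$ uniformly as well.

On the states $JG$, $\varepsilon Q$ acts as $2W+O(\varepsilon L^2)$, where $W=\sum_j|U_j|^2$. By the tail bounds and Eq. (22), the vector $\varepsilon(r^2-\langle r^2\rangle)\Psi_0$ therefore converges, in the sense of Eq. (22), to

$$
G_B=(2W-\lambda_0)G_0 .
$$

The ground state $G_0$ of $\mathcal H$ is proportional to $e^{-W}\prod_{i<j}|U_i-U_j|$ for $d=1$ and to $e^{-W}$ for $d=2$. Direct calculation gives

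$$
\mathcal HG_B=(\lambda_0+2)G_B,\qquad \|G_B\|^2=\lambda_0 .
$$

This proves Eq. (19). With Eq. (17), it also proves the cigar part of Eq. (20).

In the pancake, the first-order shifts cancel because of the scaling symmetry noted by Pitaevskii and Rosch [18]. Explicitly, separate the relative coordinate $y$ of one pair. The normalized states $\psi_0=\pi^{-1/2}e^{-|y|^2/2}$ and $\psi_1=(1-|y|^2)\psi_0$ have the same value at $y=0$. We can write

$$
G_B=-\psi_1\otimes\Xi_0+\psi_0\otimes\Xi_2,
$$

where $\Xi_m$ has excitation energy $m$ in the remaining coordinates. The projection of $\delta(y)G_B$ onto the level $\lambda_0+2$ is then $G_B/\pi$.

Summing over pairs shows that $G_B$ is an eigenvector of $V$ within this level, with the ground-state eigenvalue $\nu_0$. States with any other $\nu_k$ carry vanishing strength. For the remaining states, the $1/\ln\eta$ terms of Eq. (18) cancel in $E_k-E_0$. This completes the proof. ∎

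### E. Towards large systems

Together with Ref. [2], the theorem fixes the breathing frequency of a finite unitary gas at three points. It equals twice the weak trap frequency in the spherical, the extremely prolate and the extremely oblate trap. Hydrodynamics, which takes $N\to\infty$ first, gives $\sqrt{12/5}$ and $\sqrt3$ at the last two points [3]. A functional intended for extreme deformation at fixed $N$ should reproduce the value $2$.

The ground-state energies supply further benchmarks that contain no adjustable parameter:

$$
E_0=\frac N2e+\frac{N^2}{8\eta}+O\big(\eta^{-3/2}\ln\eta\big)\qquad\text{(cigar)},
$$

$$
E_0=\frac N2e+\frac1\eta\Big[\frac N2+\frac{N(N-2)}{4\ln\eta}+O\Big(\frac{\ln\ln\eta}{\ln^2\eta}\Big)\Big]\qquad\text{(pancake)}.
$$

Our constants depend on $N$ and have not been evaluated. The theorem therefore gives no numerical error bars for the systems with $N=200$ and $\eta\le20$ studied in Ref. [4]. The spherical frequencies reported there for the unitary parameter sets, between 4.7 and 6.9, are already excluded by Ref. [2].

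We also do not determine the leading correction to Eq. (20). Effective theories attribute it to the dimer–dimer scattering length in the cigar [6,9] and to the scale anomaly in the pancake [19]. Their predicted orders, $\eta^{-1/2}$ and $1/\ln^2\eta$, match our bounds up to the factors $\ln\eta$ and $\ln\ln\eta$, respectively.

## IV. CONCLUSIONS

We have derived the low-lying spectrum and the monopole strength of a finite zero-range Fermi gas at large deformation, for every even particle number. A sum of squares shows that the energy above threshold controls the gradient of a many-dimer amplitude. The Pauli principle makes this amplitude vanish when two dimers coincide. In a cigar this produces impenetrable bosons, and in a pancake it produces the universal repulsion $2\pi/\ln\eta$.

In both cases the breathing mode carries the whole strength at twice the weak trap frequency. This gives an exact test for SLDA-QRPA and other microscopic methods. Estimates uniform in $N$, which would connect this regime to hydrodynamics, remain open.
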